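\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\Aut}{Aut}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The $R_\infty$ property for free nilpotent groups via reduction modulo $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dekimpe and Gon\c{c}alves proved that the free nilpotent group, and the free metabelian nilpotent group, of rank $r>1$ and class $c$ has the $R_\infty$ property exactly when $c\geq 2r$. We give a short self-contained proof. One direction uses a generator of the multiplicative group of the field with $3^r$ elements, and the other uses a commutator of affine maps. We also recover their results on free solvable groups and on free groups of infinite rank.
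\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ gives an action of $G$ on itself, in which $g$ sends $x$ to $gx\varphi(g)^{-1}$. The orbits are the Reidemeister classes of $\varphi$, and their number is denoted by $R(\varphi)$. When $\varphi$ is induced on a fundamental group by a homeomorphism, these classes index the fixed point classes of that homeomorphism; see \cite{J}. One says that $G$ has the $R_\infty$ property if $R(\varphi)=\infty$ for all $\varphi\in\Aut(G)$.

\medskip

Following work of Gon\c{c}alves and Wong \cite{GW}, Roman'kov \cite{Ro}, and Kukina and Roman'kov \cite{KR}, Dekimpe and Gon\c{c}alves \cite{DG} decided which free nilpotent and free solvable groups have this property. The purpose of this paper is to simplify the proof of their theorem. Apart from linear algebra and commutator identities, we need only the basic facts about finite fields.

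\medskip

Let $F_r$ be the free group on $x_1,\ldots,x_r$, where $r>1$. Our commutators are
\[ [g,h]=ghg^{-1}h^{-1},\qquad [g_1,g_2,\ldots,g_k]=[g_1,[g_2,\ldots,g_k]]. \]
We write $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$ for the lower central series and $G=G^{(0)}\geq G^{(1)}\geq\cdots$ for the derived series. For $c,k\geq 1$, the groups
\[ N_{r,c}=\frac{F_r}{\gamma_{c+1}(F_r)},\qquad
M_{r,c}=\frac{F_r}{\gamma_{c+1}(F_r)F_r^{(2)}},\qquad
S_{r,k}=\frac{F_r}{F_r^{(k)}} \]
are the free nilpotent, free metabelian nilpotent and free solvable groups of rank $r$. The images of a generator $x_i$ in these groups, and in their abelianization $\Z^r$, are again called $x_i$.

Section~\ref{nilpotent} contains the whole proof of the main theorem. The two short sections after it treat free solvable groups and groups of infinite rank.

\section{Free nilpotent groups of finite rank}\label{nilpotent}

Using a theorem of Formanek \cite{F}, Roman'kov \cite{Ro} established the $R_\infty$ property for $N_{r,c}$ when $r\geq4$ and $c\geq 2r$, and when $r\in\{2,3\}$ and $c\geq 4r$. The case $r=2$, $c\geq 4$ is in \cite{KR}. The complete answer is the following result of \cite{DG}, which we reach in Theorem~\ref{main}.

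\begin{maintheorem}
For $r>1$ and $c\geq1$, each of $N_{r,c}$ and $M_{r,c}$ has the $R_\infty$ property if and only if $c\geq 2r$.
\end{maintheorem}

The proof in \cite{DG} first computes the eigenvalues of an automorphism on the lower central factors. For this it identifies the associated Lie ring, applies the Jordan decomposition in an algebraic group, and uses a basis theorem (that of Chen \cite{C} in the metabelian case). It then constructs a suitable integer matrix from a Pisot unit, by means of Rouch\'e's theorem and Galois theory, and lifts the matrix to $\Aut(F_r)$. The later treatments of the eigenvalues in \cite{DTV,Se} also use semisimple parts and Hall bases, and the extension to right-angled Artin groups in \cite{W} again uses Pisot units.

We keep two ideas from the earlier work: Roman'kov's eigenvalue criterion, which we reprove, and the observation in \cite{DG} that the square of the determinant supplies the eigenvalue $1$ in degree $2r$. The Lie theory and the basis theorems are replaced by Lemma~\ref{nonzero}. The Pisot units and the lifting are replaced by Proposition~\ref{singer}.

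\medskip

Let $G$ be a finitely generated group, and put
\[ L_k=\gamma_k(G)/\gamma_{k+1}(G),\qquad V_k=L_k\otimes\C,\qquad V=V_1. \]
For $\varphi\in\Aut(G)$, let $\varphi_k$ denote the induced map on $L_k$ and on $V_k$. Eigenvalues of $\varphi_k$ are always taken on $V_k$. The identities $[gg',h]=g[g',h]g^{-1}[g,h]$ and $[g,hh']=[g,h]h[g,h']h^{-1}$ show that commutation induces a surjection $L_1\otimes L_{k-1}\to L_k$ (see \cite[5.2.5]{Rob}). Hence every $L_k$ is finitely generated, and $g_1\otimes\cdots\otimes g_k\mapsto[g_1,\ldots,g_k]$ defines a linear surjection
\begin{equation}\label{beta}
\beta_k:V^{\otimes k}\to V_k\quad\mbox{with}\quad \varphi_k\circ\beta_k=\beta_k\circ\varphi_1^{\otimes k}.
\end{equation}
Recall also that the eigenvalues of a tensor product of linear maps are the products of eigenvalues of the factors, as one sees in triangular bases.

\medskip

Our first lemma is the criterion of \cite{Ro}, in the form stated in \cite{DG}. The proof is the usual induction on central extensions.

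\begin{lemma}\label{criterion}
An automorphism $\varphi$ of a finitely generated nilpotent group $G$ has $R(\varphi)=\infty$ if and only if $1$ is an eigenvalue of some $\varphi_k$.
\end{lemma}

\begin{proof}
If $1$ is not an eigenvalue of $\varphi_k$, then $1-\varphi_k$ has finite kernel and finite cokernel on $L_k$. Otherwise its cokernel is infinite.

We induct on the class $c$, starting from the trivial group. Let $Z=\gamma_c(G)=L_c$, a central subgroup, and let $\bar\varphi$ be the induced automorphism of $G/Z$. Since $R(\varphi)\geq R(\bar\varphi)$, the induction hypothesis allows us to assume that $R(\bar\varphi)<\infty$ and that none of $\varphi_1,\ldots,\varphi_{c-1}$ has eigenvalue $1$. The fixed subgroup $P$ of $\bar\varphi$ is then finite, because its intersections with the $\gamma_k(G/Z)$ form a series whose factors embed in the finite kernels of the $1-\varphi_k$, $k<c$. Put $B=\{z\varphi(z)^{-1}:z\in Z\}$. It remains to show that $R(\varphi)$ is finite if and only if $Z/B$ is.

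Lift representatives of the classes of $\bar\varphi$ to $g_1,\ldots,g_m\in G$. Every class of $\varphi$ meets some $g_iZ$. It is also a union of cosets of $B$, since $zg\varphi(z)^{-1}=gz\varphi(z)^{-1}$ for $z\in Z$. Thus $R(\varphi)\leq m\,[Z:B]$.

Conversely, suppose that $z'=gz\varphi(g)^{-1}$ with $z,z'\in Z$. Then $g\varphi(g)^{-1}=z^{-1}z'$, so $gZ\in P$. Modulo $B$, the element $g\varphi(g)^{-1}$ depends only on $gZ$. Hence a class contains at most $|P|$ cosets of $B$ in $Z$, and $[Z:B]\leq |P|\,R(\varphi)$.
\end{proof}

To produce an eigenvalue we do not need a basis of $V_n$; one nonzero commutator is enough. We detect it with affine maps, which amounts to a specialization of the Magnus representation \cite{M}.

\begin{lemma}\label{nonzero}
Let $G=N_{r,c}$ or $G=M_{r,c}$, let $2\leq n\leq c$, and let $v_1,\ldots,v_r$ be any basis of $V$. Then $\beta_n(v_{i_1}\otimes\cdots\otimes v_{i_n})\neq0$ whenever $i_{n-1}\neq i_n$.
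\end{lemma}

\begin{proof}
Choose linear forms $a,b$ on $V$ with $a(v_i)=1$ for all $i$, $b(v_{i_{n-1}})=0$ and $b(v_{i_n})=1$. Let $\Lambda=\C[t]/(t^n)$, and let $H$ be the group of maps $z\mapsto uz+w$ of $\Lambda$, with $u\in1+t\Lambda$ and $w\in\Lambda$. The commutator of $z\mapsto uz+w$ and $z\mapsto u'z+w'$ is the translation by
\begin{equation}\label{affine}
(u-1)w'-(u'-1)w.
\end{equation}
So for $k\geq2$ the group $\gamma_k(H)$ consists of translations by elements of $t^{k-1}\Lambda$. In particular $H$ is metabelian and $\gamma_{n+1}(H)=1$. There is therefore a homomorphism $\rho:G\to H$ with
\[ \rho(x_i):\ z\mapsto (1+a(x_i)t)\,z+b(x_i). \]
For $g\in\gamma_n(G)$, the map $\rho(g)$ is a translation by $\ell(g)t^{n-1}$ with $\ell(g)\in\C$. As $\ell$ is a homomorphism that vanishes on $\gamma_{n+1}(G)$, it defines a linear form on $V_n$. Repeated use of \eqref{affine} gives
\[ \ell\bigl(\beta_n(y_1\otimes\cdots\otimes y_n)\bigr)
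=a(y_1)\cdots a(y_{n-2})\bigl(a(y_{n-1})b(y_n)-a(y_n)b(y_{n-1})\bigr) \]
for $y_1,\ldots,y_n\in\{x_1,\ldots,x_r\}$. Both sides are multilinear, so the formula holds for all $y_j\in V$. For $y_j=v_{i_j}$ the right side equals $1$.
\end{proof}

For the other half of the theorem we need an automorphism that avoids the eigenvalue $1$ in all degrees below $2r$.

\begin{proposition}\label{singer}
There is an automorphism $\psi$ of $F_r$ whose matrix $A$ on the abelianization satisfies $\det(I-A^{\otimes k})\neq0$ for $1\leq k<2r$.
\end{proposition}

We will show that these determinants are nonzero modulo $3$, by arranging that $A$ reduces to a Singer cycle \cite{Si}, that is, to multiplication by a generator of $\F_{3^r}^\times$. The prime $3$ is convenient because both its nonzero residues are units of $\Z$. The number $2r$ comes from the following classical fact about digit sums. The ingredients are old, but we know of no earlier use of them for this problem.

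\begin{lemma}\label{digits}
Let $k\geq1$ and $j_1,\ldots,j_k\in\{0,\ldots,r-1\}$. If $3^r-1$ divides $3^{j_1}+\cdots+3^{j_k}$, then $k\geq2r$.
\end{lemma}

\begin{proof}
Take such a sum with $k$ minimal. No exponent $j$ occurs three times, since those three terms could be replaced by the single term $3^{j+1}$ (or by $3^0$, if $j+1=r$). So the sum is at most $2(1+3+\cdots+3^{r-1})=3^r-1$. Being a positive multiple of $3^r-1$, it attains this bound. Hence every exponent occurs twice, and $k=2r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{singer}]
Let $\alpha$ generate the cyclic group $\F_{3^r}^\times$, of order $3^r-1$. Its minimal polynomial over $\F_3$ has degree $r$, and its roots are $\alpha^{3^j}$ for $0\leq j<r$. Write this polynomial as the reduction of
\[ p(T)=T^r-a_{r-1}T^{r-1}-\cdots-a_1T-a_0,\qquad a_i\in\{-1,0,1\}. \]
The roots are nonzero, so $a_0=\pm1$. Define
\[ \psi(x_i)=x_{i+1}\quad(i<r),\qquad \psi(x_r)=x_1^{a_0}x_2^{a_1}\cdots x_r^{a_{r-1}}. \]
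This is an automorphism: the free basis $x_2,\ldots,x_r,x_1$ remains one when $x_1$ is replaced by $x_1^{\pm1}$ times a word in the other generators. The matrix $A$ is the companion matrix of $p$, so its reduction modulo $3$ has the eigenvalues $\alpha^{3^j}$. The image of the integer $\det(I-A^{\otimes k})$ in $\F_{3^r}$ is therefore
\[ \prod_{0\leq j_1,\ldots,j_k<r}\bigl(1-\alpha^{3^{j_1}+\cdots+3^{j_k}}\bigr). \]
For $1\leq k<2r$, no factor is zero, by Lemma~\ref{digits}.
\end{proof}

\begin{remark}
For $r=2$ one may take $p=T^2-T-1$, giving the Fibonacci automorphism $x_1\mapsto x_2\mapsto x_1x_2$. For $r=3$ one may take $p=T^3-T+1$, giving $x_1\mapsto x_2\mapsto x_3\mapsto x_1^{-1}x_2$.
\end{remark}

\begin{theorem}\label{main}
Let $r>1$ and $c\geq1$, and let $G$ be $N_{r,c}$ or $M_{r,c}$. Then $G$ has the $R_\infty$ property if and only if $c\geq2r$.
\end{theorem}

\begin{proof}
Suppose that $c<2r$, and let $\varphi\in\Aut(G)$ be induced by the automorphism $\psi$ of Proposition~\ref{singer}. By \eqref{beta}, every eigenvalue of $\varphi_k$ is an eigenvalue of $A^{\otimes k}$. So no $\varphi_k$ with $k\leq c$ has eigenvalue $1$, and $R(\varphi)<\infty$ by Lemma~\ref{criterion}.

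\medskip

Suppose that $c\geq2r$, and let $\varphi\in\Aut(G)$ be arbitrary. Choose a basis $v_1,\ldots,v_r$ of $V$ consisting of generalized eigenvectors of $\varphi_1$. Let $\lambda_i$ be the eigenvalue belonging to $v_i$, and let $E_i$ be the generalized eigenspace of $\lambda_i$. The subspace
\[ W=E_1\otimes\cdots\otimes E_r\otimes E_1\otimes\cdots\otimes E_r\subseteq V^{\otimes 2r} \]
is invariant under $\varphi_1^{\otimes2r}$, whose only eigenvalue on $W$ is
\[ (\lambda_1\cdots\lambda_r)^2=(\det\varphi_1)^2=1, \]
because $\varphi_1$ is an automorphism of $\Z^r$. Now $W$ contains $v_1\otimes\cdots\otimes v_r\otimes v_1\otimes\cdots\otimes v_r$, so $\beta_{2r}(W)\neq0$ by Lemma~\ref{nonzero}. By \eqref{beta}, $\varphi_{2r}$ has eigenvalue $1$ on this nonzero quotient of $W$. Lemma~\ref{criterion} gives $R(\varphi)=\infty$.
\end{proof}

\section{Free solvable groups of finite rank}

The classification in the solvable case is deduced just as in \cite{DG}.

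\begin{theorem}
Let $r>1$ and $k\geq1$. Then $S_{r,k}$ has the $R_\infty$ property if and only if $k\geq2$.
\end{theorem}

\begin{proof}
On $S_{r,1}=\Z^r$, the automorphism $-I$ has $2^r$ classes. For $k\geq2$, the quotient of $S=S_{r,k}$ by the characteristic subgroup $\gamma_{2r+1}(S)S^{(2)}$ is $M_{r,2r}$. An automorphism of $S$ has at least as many classes as the automorphism it induces on $M_{r,2r}$, and the latter has infinitely many by Theorem~\ref{main}.
\end{proof}

\section{Free groups of infinite rank}

In infinite rank the $R_\infty$ property fails. This is proved in \cite{DG} for countable rank, and in its appendix for arbitrary rank, using a transfinite construction of Bianconi. We use the same formula for the automorphism as \cite{DG}. Splitting the basis into countably many equal parts makes the transfinite induction unnecessary.

\begin{theorem}
Let $F$ be the free group on an infinite set $X$, let $K\leq F^{(1)}$ be a characteristic subgroup of $F$, and let $n\geq1$. Then $F/K$ has an automorphism with exactly $n$ Reidemeister classes. In particular, the free, free nilpotent, free metabelian nilpotent and free solvable groups of infinite rank do not have the $R_\infty$ property.
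\end{theorem}

\begin{proof}
Partition $X$ into sets $X_0,X_1,X_2,\ldots$ of cardinality $|X|$, and fix $x_0\in X_0$. Let $Y_i$ be the subgroup generated by $X_0\cup\cdots\cup X_{i-1}$, with $Y_0=1$. Since $|Y_i|\leq|X_i|$, there is a map $\theta:X\to F$ with $\theta(X_i)=Y_i$ for all $i$, and this map is onto. Let $e(w)\in\{0,\ldots,n-1\}$ be the total exponent sum of $w\in F$ modulo $n$, and define
\[ \varphi(x)=\theta(x)^{-1}\,x\,x_0^{e(\theta(x))}\qquad(x\in X). \]
Then $\varphi$ is the identity on $Y_1$, and for $i\geq 1$ it multiplies each $x\in X_i$ on both sides by elements of $Y_i$. By induction it restricts to an automorphism of every $Y_i$, so $\varphi\in\Aut(F)$.

We have $e\circ\varphi=e$, so $e$ is constant on Reidemeister classes. On the other hand, any $w\in F$ is $\theta(x)$ for some $x\in X$, and then $w=x\,x_0^{e(w)}\varphi(x)^{-1}$. The classes of $\varphi$ are thus the $n$ fibres of $e$. Since $e$ factors through $F/K$, their images in $F/K$ remain distinct.
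\end{proof}

\end{document}
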